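\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}\end{center}}

\title{Deterministic Linear-Time Design of Short DNA Words under All Nine Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kao, Sanghi, and Schweller asked for $n$ short DNA words obeying nine constraints on distance, GC content, runs, and free energy. Earlier algorithms meet only some of the nine at a time. We meet all of them, for every GC content and every run limit $d\ge2$, with words of exactly equal free energy. Our algorithm is deterministic, runs in time linear in its output, and produces words of length $O(k+\log n)$, where $k$ is the required distance. For fixed GC content and run limit and $n\to\infty$, the length is within a factor $1+o(1)$ of the optimum whenever $k/\log n$ tends to $0$ or to $\infty$. In nearly quadratic time we reach the Gilbert--Varshamov length for all $k$. At $50\%$ GC content this is within a factor $3/2$ of the optimum for all $k$ and all large $n$.
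\end{abstract}

\begin{table}[t]
\centering\scriptsize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
\multicolumn{4}{|c|}{Known and New Bounds}\\ \hline
Source & Constraints & Length $\ell$ & Time\\ \hline\hline
\cite{KSS}, randomized & 1--7, or 1--3, 7, 8 & $O(k+\log n)$ & $O(n\ell)$\\
 & 1--6, 9; $\sigma\ge 4D+\Gamma_{\max}$ & $O(k+\log n)$ & $O(n\ell\log \ell)$\\ \hline
\cite{KLSZ}, deterministic & 1--8; $\frac1{d+1}\le\gamma\le\frac d{d+1}$ & $2.1\log n+8.28k$ & polynomial, with an\\
 & 1--6, 9; $\sigma\ge 4D+\Gamma_{\max}$ & $6.3\log n+20.84k$ & $O(n^2\ell^3)$ main step\\ \hline\hline
Thm.~\ref{T:main}, $J=3$ & 1--9; $\sigma=0$ & $3\log n+9k+O(1)$ & $O(n\ell)$\\
Cor.~\ref{C:opt} & \quad if $k=o(\log n)$ & $(1+o(1))(\log n)/h$, optimal & \\
Cor.~\ref{C:opt} & \quad if $\log n=o(k)$ & $(1+o(1))k/\delta$, optimal & \\ \hline
Thm.~\ref{T:main}, $J=1$ & 1--9; $\sigma=0$ & $3\log n+3k+O(1)$ & $O(n\ell)+n^2\log^{O(1)}n$\\
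 & & and $(1+o(1))\Lambda(n,k)$ & \\
Cor.~\ref{C:half} & \quad if $\gamma=1/2$ & $0.75\log n+1.94k+O(1)$ & \\ \hline
\end{tabular}
\caption{The constraints, the constants $h$ and $\delta$, and the Gilbert--Varshamov length $\Lambda$ are defined in Section~\ref{S:prelims}. The $o(1)$ terms are for fixed $\gamma$ and $d$, and ``optimal'' is for $n\to\infty$. The lengths from \cite{KLSZ} are one point on a tradeoff.}
\end{table}

\section{Introduction}

DNA computing, self-assembly, and molecular bar coding all use libraries of short strands in which each strand should bind to its own complement and to nothing else. Kao, Sanghi, and Schweller~\cite{KSS} cast the design of such a library as an optimization problem: given $n$, find $n$ words of least length that obey a list of constraints.

Their list has nine items. Six require a large Hamming distance between words and reverse complements, with and without shifts; the three unshifted ones come from Marathe, Condon, and Corn~\cite{MCC}. The other three fix the GC content $\gamma$, limit runs of one base to length $d$, and keep the free energies within $\sigma$ of each other.

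For several subsets of the constraints, \cite{KSS} gives randomized algorithms with length $O(k+\log n)$. It leaves open how to combine the run constraint with the free energy constraint or with the shifting constraints. The closest later work is by Kao, Leung, Sun, and Zhang~\cite{KLSZ}. They derandomize the construction by conditional expectations and shorten the words. They also meet the first eight constraints when $d\ge3$ or $1/(d+1)\le\gamma\le d/(d+1)$. Neither paper combines the free energy constraint with the GC or run constraint, and both need $\sigma$ to exceed a threshold that depends on the energy table.

Several results in coding theory cover parts of the problem. Gilbert--Varshamov (GV) bounds are known for constrained systems~\cite{KK,MR}, for constant GC content~\cite{King}, and for codes closed under cyclic shifts~\cite{HLSY}. Mishra, Jaggi, Kashyap, and Langberg~\cite{MJKL} obtain codes with prescribed pattern counts by expurgation and concatenate them with Reed--Solomon codes; their distance requirement is the ordinary Hamming one.

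This paper solves the problem with all nine constraints, for every $\gamma$, every $d\ge2$, and $\sigma=0$. The algorithm is deterministic and takes the optimal time $O(n\ell)$. We also determine the leading constant of the optimal length when $k=o(\log n)$ and when $\log n=o(k)$, and the same algorithm attains it. In these two ranges, the shifting, reverse complement, and free energy constraints cost asymptotically nothing. For $k=\Theta(\log n)$ we do not determine the optimal constant. There a slower version of the algorithm reaches the GV length.

We assemble words from short tiles that all have the same counts of adjacent base pairs. This settles free energy and runs at the outset. A Cauchy--Schwarz inequality then bounds every shifted or reverse-complemented comparison by an unshifted one. This gives a quadratic-time construction, which we apply to only about $n^{1/3}$ blocks before combining the blocks into $n$ words. The general tools are classical: expurgation~\cite{Gal}, positive semidefinite distance kernels~\cite{Jel}, conditional expectations, and concatenation~\cite{For}. Padding words equally at both ends already appears in~\cite{KSS}.

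\paragraph{Paper Layout:} Section~\ref{S:prelims} states the problem and the bounds against which we measure length. Section~\ref{S:alg} constructs words that meet every constraint except GC content. Section~\ref{S:gc} adds that constraint and proves the main theorem. Section~\ref{S:future} describes what remains open.

\section{Preliminaries}\label{S:prelims}

\subsection{Notations}

Words are over $\{\mathrm{A,C,G,T}\}$, with complementary pairs A--T and C--G. We write $X^{RC}$ for the reverse complement of $X$ and $H$ for Hamming distance. For words $X,Y$ of length $L$ and an integer $s$, let
\[
H_s(X,Y)=|\{i:\ 1\le i\le L,\ 1\le i+s\le L,\ x_i\ne y_{i+s}\}|.
\]
The \emph{GC count} of a word is its number of letters G and C. Its \emph{type} consists of its first letter, its last letter, and the number of occurrences of each of the 16 two-letter strings. Words of length $m$ have at most $16m^{16}$ types, and the type determines the GC count.

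Up to a common correction term, the free energy of $X$ is $\mathrm{FE}(X)=\sum_i\Gamma_{x_i,x_{i+1}}$ for a table $\Gamma$. Words of one type therefore have equal free energy for every $\Gamma$. The largest entry of $\Gamma$ is $\Gamma_{\max}$, and $D$ is the largest entry minus the smallest.

Logarithms have base 2. Whenever $z\in(0,1)$ is in use, $u$ denotes $\log(1/z)$. Time is measured on a RAM with $\Theta(\log(n+k))$-bit cells, and each output letter takes one step.

\subsection{Constraints}

We use the constraints of~\cite{KSS} with the conventions of~\cite{KLSZ}. Let $\W$ be a set of words of length $\ell$. Below, $X$ and $Y$ range over distinct members of $\W$, and $s$ over integers with $|s|<\ell$.
\begin{itemize}
\item $C_1(k_1)$: $H(X,Y)\ge k_1$.
\item $C_2(k_2)$: $H(X,Y^{RC})\ge k_2$.
\item $C_3(k_3)$: $H(X,X^{RC})\ge k_3$.
\item $C_4(k_4)$: $H_s(X,Y)\ge k_4-|s|$.
\item $C_5(k_5)$: $H_s(X,Y^{RC})\ge k_5-|s|$.
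\item $C_6(k_6)$: $H_s(X,X^{RC})\ge k_6-|s|$.
\item $C_7(\gamma)$: every word has GC count $\lceil\gamma\ell\rceil$.
\item $C_8(d)$: no word has a run of more than $d$ equal letters.
\item $C_9(\sigma)$: $|\mathrm{FE}(X)-\mathrm{FE}(Y)|\le\sigma$.
\end{itemize}
In~\cite{KSS}, constraints $C_4,C_5,C_6$ are written with prefixes and suffixes of length $i=\ell-|s|$. The forms agree because the reverse complement of a prefix of $Y$ is a suffix of $Y^{RC}$, and vice versa.

\begin{problem}[$\mathrm{DWD}_{1,\ldots,9}$]\

\noindent\textsc{Input}: Integers $n\ge2$ and $k_1,\ldots,k_6\ge0$, a rational $\gamma\in[0,1]$ stored in $O(1)$ cells, $d\in\{2,3,\ldots,\infty\}$, and $\sigma\ge0$.

\noindent\textsc{Output}: $n$ distinct words of a common length, as short as possible, that satisfy $C_1,\ldots,C_9$.
\end{problem}

Put $k=\max\{1,k_1,\ldots,k_6\}$. Call $\W$ \emph{$k$-separated} if it satisfies $C_4(k)$, $C_5(k)$, and $C_6(k)$. Such a set satisfies the first six constraints. By~\cite{KSS}, every solution has length $\Omega(k+\log n)$ and takes time $\Omega(nk+n\log n)$ to write.

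For sharper bounds, let $\Adm_m$ be the set of words of length $m$ that satisfy $C_7(\gamma)$ and $C_8(d)$, and define
\[
h=\limsup_{m\to\infty}\frac{\log|\Adm_m|}{m},\qquad \delta(x)=\tfrac12+x(1-x),\qquad \delta=\delta(\gamma).
\]
Let $\ell^*$ be the least length of $n$ words that satisfy only $C_1(k)$, $C_7(\gamma)$, and $C_8(d)$. The following bounds are standard; the second is essentially Theorem~5 of~\cite{King}.

\begin{theorem}\label{T:lower}
Fix $\gamma$ and $d$, and let $n\to\infty$ in the $o(1)$ terms.
\begin{enumerate}
\item If $|\Adm_L|\ge n$, then $L\ge(1-o(1))(\log n)/h$. In particular this holds for $L=\ell^*$.
\item $\ell^*\ge((1-1/n)k-1)/\delta$.
\item $\ell^*\ge(1-o(1))(\frac12\log n+\frac43k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from the definition of $h$, which is positive by Lemma~\ref{L:R} below.

Let $X,Y$ be independent uniform members of a nonempty set $\B\subseteq\Adm_L$. If a fraction $x$ of $\B$ has G or C at some position, then $X$ and $Y$ agree there with probability at least $(x^2+(1-x)^2)/2=1-\delta(x)$. The function $\delta(\cdot)$ is concave and 1-Lipschitz, so
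\begin{equation}\label{E:plotkin}
\Ex H(X,Y)\le L\,\delta(\lceil\gamma L\rceil/L)\le\delta L+1.
\end{equation}
For $n$ words at distance at least $k$, the left side is at least $(1-1/n)k$. This proves part 2.

For part 3, let $t=\lfloor(\log n-\log\log n)/2\rfloor$. At least $\log n$ of the words share their first $t$ letters. Two independent choices among these differ at any other position with probability at most $3/4$. Hence $(1-1/\log n)k\le\frac34(\ell^*-t)$. \qed
\end{proof}

\subsection{The Gilbert--Varshamov Length}

For a nonempty set $\B$ of words of equal length and $0<z<1$, let
\[
\rho(\B,z)=|\B|^{-2}\sum_{X,Y\in\B}z^{H(X,Y)}.
\]
Two random members of $\B$ are at distance less than $k$ with probability at most $z^{-k}\rho(\B,z)$. The GV argument extracts about $n$ words at distance $k$ once this is below $1/n$. Accordingly, we define
\[
R(z)=\limsup_{m\to\infty}\ \max_{\emptyset\ne\B\subseteq\Adm_m}\frac{-\log\rho(\B,z)}m,
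\qquad
\Lambda(n,k)=\inf_{0<z<1}\frac{\log n+ku}{R(z)}.
\]
Only the constraints $C_1,C_7,C_8$ enter this definition.

\begin{lemma}\label{L:R}
For $0<z<1$,
\[
\max\bigl\{h-\log(1+3z),\ -\tfrac12\log(1-\delta+\delta z^2)\bigr\}\le R(z)\le\min\{h,\ \delta u\}.
\]
Consequently, $R(z)\to h$ as $z\to0$, $R(z)/u\to\delta$ as $z\to1$, and $\Lambda(n,k)\ge k/\delta$.
\end{lemma}

\begin{proof}
The diagonal terms give $\rho(\B,z)\ge1/|\Adm_m|$. Jensen's inequality and (\ref{E:plotkin}) give $\rho(\B,z)\ge z^{\delta m+1}$. These prove the upper bound.

The sum of $z^{H(X,Y)}$ over all words $Y$ of length $m$ is $(1+3z)^m$. Thus $\rho(\Adm_m,z)\le(1+3z)^m/|\Adm_m|$, which proves the first lower bound.

For the second, let $\mathcal D(a,c)$ consist of all concatenations of $a$ pairs from $\{\mathrm{AT,TA,GC,CG}\}$ in which exactly $c$ pairs are GC or CG. Any concatenation of such pairs has runs of length at most 2. Put $x=c/a$, and draw $a$ pairs independently with respective probabilities $\frac{1-x}2,\frac{1-x}2,\frac x2,\frac x2$. Two draws coincide with probability $1-\delta(x)$, and otherwise they differ in both letters.

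Since $c$ is a mode of the binomial distribution with parameters $a,x$, the resulting word lies in $\mathcal D(a,c)$ with probability at least $1/(a+1)$. Conditioned on this event, it is uniform there. Hence
\begin{equation}\label{E:dimer}
\rho(\mathcal D(a,c),z)\le(a+1)^2\bigl(1-\delta(x)+\delta(x)z^2\bigr)^a.
\end{equation}
When $\gamma a$ is an integer, $\mathcal D(a,\gamma a)\subseteq\Adm_{2a}$. Let $a\to\infty$ through such values. \qed
\end{proof}

\section{Algorithms for DNA Word Design}\label{S:alg}

We first choose tiles that take care of $C_8$ and $C_9$. From the tiles we build well-separated blocks. We then combine the blocks into $k$-separated words in two ways, one suited to small $k$ and one to large $k$.

\subsection{Tiles for the Consecutive Base and Free Energy Constraints}

\begin{definition}
A \emph{tile set} is a nonempty set $\T$ of words of one type such that every concatenation of its members satisfies $C_8(d)$. Let $m$ be the length of its members and $g$ their GC count. Its \emph{overhead} is
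\[
\eta=\frac{\gamma-g/m}{1-\gamma}\ \text{ if } g/m<\gamma,\qquad
\eta=\frac{g/m-\gamma}{\gamma}\ \text{ if } g/m>\gamma,
\]
and $\eta=0$ if $g/m=\gamma$. A zero denominator gives $\eta=\infty$.

A \emph{design} is a triple $(\T,z,\theta)$, where $\T$ is a tile set with $\eta<\infty$, and $z,\theta\in(0,1)$ are rationals with $\rho(\T,z)\le z^{\theta m}$. Its \emph{size} is the maximum of $m$ and the denominators of $z$ and $\theta$.
\end{definition}

All concatenations of a given number of tiles have the same type, so they satisfy $C_9(0)$ as well as $C_8(d)$. The overhead measures the padding needed later for $C_7$. The next lemma shows that requiring a single type costs almost nothing.

\begin{lemma}\label{L:design}\
\begin{enumerate}
\item There is an absolute constant $M_0$ such that, for all $\gamma$ and $d$, some design of size at most $M_0$ has $z=1/2$, $\theta=0.335$, and $\eta\le0.002$.
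\item For all $\gamma$, $d$, $z_0\in(0,1)$, and $\varepsilon>0$, some design has $\eta\le\varepsilon$ and
\[
\frac1{\theta u}\le\frac{1+\varepsilon}{R(z_0)},\qquad \frac1\theta\le\frac{(1+\varepsilon)\log(1/z_0)}{R(z_0)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\B$ consists of words of length $m$ and $\B'$ is its largest type class, then $|\B'|\ge|\B|/(16m^{16})$. Therefore
\begin{equation}\label{E:type}
\rho(\B',z)\le256\,m^{32}\rho(\B,z).
\end{equation}

For part 1, let $\T$ be the largest type class of $\mathcal D(a,c)$. Take $c=\lfloor\gamma a\rfloor$ if $\gamma\le1/2$ and $c=\lceil\gamma a\rceil$ otherwise. Then $\T$ is a tile set with $m=2a$ and $\eta\le2/a$. Since $\delta(x)\ge1/2$, inequalities (\ref{E:dimer}) and (\ref{E:type}) give
\[
\rho(\T,1/2)\le256(2a)^{32}(a+1)^2(5/8)^a.
\]
As $\log(8/5)>0.67$, a sufficiently large absolute constant $a\ge1000$ works.

For part 2, choose a rational $z\le z_0$ very close to $z_0$. There are arbitrarily large $m$ and sets $\B\subseteq\Adm_m$ with
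\[
-\log\rho(\B,z)\ge-\log\rho(\B,z_0)\ge(R(z_0)-o(1))m.
\]
Pass to $\B'$. If its words begin and end with the same letter, append the complement of that letter to each word. This changes no distances. The resulting set $\T$ has different first and last letters, so it is a tile set.

Let $m'\in\{m,m+1\}$ be its length. Its GC count is within 2 of $\gamma m'$, and equals $\gamma m'$ if $\gamma\in\{0,1\}$. Thus $\eta\to0$ as $m\to\infty$. Choose a rational $\theta$ with $\theta u$ just below $-\log\rho(\T,z)/m'$. We have $\theta<1$ because $\rho(\T,z)\ge z^{m'}$. By (\ref{E:type}), we can make $\theta u\ge R(z_0)-o(1)$. Both inequalities follow when $m$ is large and $z$ is close enough to $z_0$. \qed
\end{proof}

\subsection{A Quadratic-Time Algorithm for Separated Blocks}

Fix a design $(\T,z,\theta)$. Given an integer $\nu\ge1$ and a positive multiple $b$ of $m$, we will construct $\nu$ blocks of length $b$. Their distances will fall short of $\theta$ per overlapping position by at most
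\[
\lambda(\nu,b)=6m+\bigl\lceil\log(144\nu b^2)/u\bigr\rceil .
\]

Start with $2\nu$ random blocks $U_1,\ldots,U_{2\nu}$, each made of $b/m$ tiles chosen independently and uniformly from $\T$. A \emph{window} is a substring at fixed positions of some $U_i$, or the reverse complement of such a substring.

\begin{lemma}\label{L:window}
If two windows $P,Q$ of length $t$ meet no common tile, then
\[
\Ex z^{H(P,Q)}\le z^{\theta(t-2m)}.
\]
\end{lemma}

\begin{proof}
The $4\times4$ matrix with diagonal entries 1 and other entries $z$ is positive semidefinite. So is its $t$-th Kronecker power, whose $(X,Y)$ entry is $z^{H(X,Y)}$. Since $P$ and $Q$ are independent, Cauchy--Schwarz gives
\[
\Ex z^{H(P,Q)}\le\bigl(\Ex z^{H(P,P')}\cdot\Ex z^{H(Q,Q')}\bigr)^{1/2},
\]
where $P',Q'$ are independent copies of $P,Q$. Taking the reverse complement of both words does not change their distance. A window contains at least $t/m-2$ whole tiles, and ignoring the other positions can only increase $z^H$. Each whole tile contributes a factor $\rho(\T,z)\le z^{\theta m}$ to the expectation. Both expectations on the right are therefore at most $z^{\theta(t-2m)}$. \qed
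\end{proof}

A \emph{test} is a random variable $F=z^{H(P,Q)}$ with $P,Q$ as in Lemma~\ref{L:window}. For each index $i$ and each $s$ with $|s|<b$, put $t=b-|s|$ and assign the following tests to $i$.
\begin{itemize}
\item \emph{Pair tests}: $z^{H_s(U_i,U_j)}$ and $z^{H_s(U_i,U_j^{RC})}$ for every $j\ne i$.
\item \emph{A self test}: let $V$ be the substring of $U_i$ at the $t$ positions $x$ with $1\le x\le b$ and $1\le x+s\le b$. Put $t'=\max\{0,\lfloor(t-m)/2\rfloor\}$. Take $P$ to be the first $t'$ letters of $V$, and $Q$ the reverse complement of its last $t'$ letters.
\end{itemize}
The two windows of a self test are empty or have at least $m$ letters between them, so they meet no common tile. Define
\[
\Phi_i=\frac1{2\nu}\sum_{\text{pair tests $F$ of }i}\frac F{\Ex F}\ +\sum_{\text{self tests $F$ of }i}\frac F{\Ex F}.
\]
The denominators are constants, computed before any tile is fixed.

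\algbox{\textbf{Algorithm} $\mathrm{Blocks}(\nu,b)$
\begin{enumerate}
\item Fix the tiles of $U_1,\ldots,U_{2\nu}$ one at a time. At each step choose a tile that minimizes the conditional expectation of $\sum_i\Phi_i$.
\item Output the $\nu$ blocks with the smallest values of $\Phi_i$.
\end{enumerate}}

\begin{theorem}\label{T:blocks}
Let $\lambda=\lambda(\nu,b)$. For all output indices $i,j$ and all $|s|<b$,
\begin{align}
H_s(U_i,U_j)&\ge\theta(b-|s|)-\lambda\qquad\text{if }i\ne j,\label{E:sep1}\\
H_s(U_i,U_j^{RC})&\ge\theta(b-|s|)-\lambda.\label{E:sep2}
\end{align}
For a design of size at most $M$, the running time is $\nu^2(2^Mb\log(2\nu))^{O(1)}$.
\end{theorem}

\begin{proof}
Initially $\Ex\Phi_i\le2(2b-1)+(2b-1)<6b$. Step 1 never increases the conditional expectation, so it ends with $\sum_i\Phi_i\le12\nu b$. Every output index therefore has $\Phi_i\le12b$.

Each pair test of an output index satisfies $F\le24\nu b\,\Ex F$. By Lemma~\ref{L:window}, its distance is at least $\theta(t-2m)-\log(24\nu b)/u\ge\theta t-\lambda$. This proves (\ref{E:sep1}), and also (\ref{E:sep2}) for $i\ne j$.

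Now let $i=j$. Position $x$ of $U_i$ is compared with the complement of position $b+1-s-x$. The map $x\mapsto b+1-s-x$ reverses the interval occupied by $V$, so $H_s(U_i,U_i^{RC})=H(V,V^{RC})$. The first $t'$ positions and the last $t'$ positions each contribute $H(P,Q)$ to this distance. The self test satisfies $F\le12b\,\Ex F$, and $2t'\ge t-m-1$. Hence
\[
H_s(U_i,U_i^{RC})\ge2\theta(t'-2m)-2\log(12b)/u\ge\theta t-6m-\log(144b^2)/u,
\]
which is at least $\theta t-\lambda$.

For the running time, at most $2\nu b$ tiles are fixed, and each affects $O(\nu b)$ tests. To evaluate a test, cut the alignment of $P$ and $Q$ at the tile boundaries of both. Then $F$ is a product of factors, each depending on one tile under $P$ and one under $Q$. A left-to-right scan whose state is the current pair of tiles computes its conditional expectation exactly. The scan has $|\T|^2\le16^M$ states.

There are only $O(b)$ different denominators $\Ex F$, since they depend only on $s$ and on the kind of test. All numbers are thus rationals with $(bM\log(2\nu))^{O(1)}$ bits. \qed
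\end{proof}

\subsection{Combining Blocks When $k$ Is Small}

Let $J\in\{1,2,3\}$. Larger $J$ saves time at the cost of length.

\algbox{\textbf{Algorithm} $\mathrm{Product}_J(n,k)$
\begin{enumerate}
\item Let $\nu=\lceil n^{1/J}\rceil$. Let $b$ be the least positive multiple of $m$ with $\theta b-\lambda(\nu,b)\ge k$.
\item Run $\mathrm{Blocks}(\nu,b)$.
\item Output any $n$ of the $\nu^J$ concatenations of $J$ blocks.
\end{enumerate}}

\begin{theorem}\label{T:product}
The output consists of $n$ distinct $k$-separated words of length
\[
L\le\frac{\log n+Jku}{\theta u}+O(\log(k+\log n)).
\]
The implied constant depends only on the size of the design.
\end{theorem}

\begin{proof}
Let $X,Y$ be output words and let $|s|<b$. If they come from different index sequences, some place holds different blocks $U_i$ and $U_j$ in the two words. Counting only the mismatches between these two blocks gives
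\[
H_s(X,Y)\ge H_s(U_i,U_j)\ge\theta b-\lambda(\nu,b)-|s|\ge k-|s|.
\]
In particular, $X\ne Y$. For any $X$ and $Y$, apply (\ref{E:sep2}) to the first block of $X$ and the last block of $Y$. It gives $H_s(X,Y^{RC})\ge k-|s|$. Shifts with $|s|\ge b$ impose no condition, because $b\ge k$.

Finally, $\log\nu\le(\log n)/J+1$. The choice of $b$ gives $b\le(k+(\log n)/(Ju))/\theta+O(\log(k+\log n))$, and $L=Jb$. \qed
\end{proof}

\subsection{Combining Blocks When $k$ Is Large}

When $k$ is large, almost every block has to contribute to the distance, including at shifts much longer than a block. We use a repeated Reed--Solomon code and give each of its coordinates a separate supply of blocks. Let $N$ be an integer with $\theta N>4$.

\algbox{\textbf{Algorithm} $\mathrm{Concatenate}_N(n,k)$
\begin{enumerate}
\item Let $q$ be the least prime with $q\ge\max\{N,n^{1/3}\}$, and put $\nu=Nq$.
\item Let $b$ be the least positive multiple of $m$ with $b\ge N\lambda(\nu,b)$. Put $r=\lceil k/((\theta N-4)b)\rceil$.
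\item Run $\mathrm{Blocks}(\nu,b)$. Label its output $U(j,a)$, for $0\le j<N$ and $a\in\mathbb F_q$.
\item Choose $n$ distinct polynomials $f$ of degree at most 2 over $\mathbb F_q$. For each, output the word $X_f$ consisting of $r$ copies of
\[U(0,f(0))\,U(1,f(1))\cdots U(N-1,f(N-1)).\]
\end{enumerate}}

\begin{theorem}\label{T:concat}
The output consists of $n$ distinct $k$-separated words of length
\[
L\le\frac k{\theta-4/N}+O(\log n).
\]
The implied constant depends only on $N$ and the size of the design.
\end{theorem}

\begin{proof}
We have $L=rNb$ and $(\theta-4/N)L\ge k$. Write $\lambda=\lambda(\nu,b)$.

Align $X_f$ with $X_{f'}$ at a shift $|s|<L$, where $f\ne f'$. The block boundaries of the two words cut the overlap into at most $2rN$ pieces. Each piece is the entire overlap of one block of $X_f$ with one block of $X_{f'}$. By (\ref{E:sep1}), a piece of length $t$ has at least $\theta t-\lambda$ mismatches, unless its two blocks have the same label $(j,a)$.

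Equal labels imply $f(j)=f'(j)$, which holds for at most two values of $j$. The exceptional pieces therefore lie within at most $2r$ blocks of $X_f$, and their total length is at most $2rb$. Using $N\lambda\le b$ and $rb=L/N$, we obtain
\[
H_s(X_f,X_{f'})\ge\theta(L-|s|-2rb)-2rN\lambda\ge(\theta-4/N)L-|s|\ge k-|s|.
\]
In particular, the words are distinct. For $X_f$ and $X_{f'}^{RC}$, with $f=f'$ allowed, the same count applies with (\ref{E:sep2}) and no exceptional pieces.

Bertrand's postulate gives $q=O(N+n^{1/3})$, so $b=O(\log n)$. The choice of $r$ gives $L\le k/(\theta-4/N)+Nb$. \qed
\end{proof}

\section{Incorporating the GC Content Constraint}\label{S:gc}

\subsection{Padding}

All words from Section~\ref{S:alg} have the same GC count. It remains to move that count to the prescribed value.

\begin{lemma}\label{L:pad}
Let $\W$ be a $k$-separated set of $n$ concatenations of tiles, each of length $L$, and let $p=\lceil\eta L/2\rceil$. In time $O(n(L+p))$ we can add a common prefix and a common suffix, each of length $p$, so that the words remain $k$-separated and satisfy $C_7(\gamma)$, $C_8(d)$, and $C_9(0)$. The new length is at most $(1+\eta)L+2$.
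\end{lemma}

\begin{proof}
Put $e=\gamma L-gL/m$. The $2p$ new letters must have GC count $w=\lceil e+2\gamma p\rceil$. If $e>0$, then $2p\ge e/(1-\gamma)$. If $e<0$, then $2p\ge-e/\gamma$. If $e=0$, then $p=0$. In every case $0\le w\le2p$.

Mark any $w$ of the new positions for G or C, and the others for A or T. Fill them in from the old word outward. Each position has two permitted letters, so we can always choose one that differs from its inner neighbor. No run becomes longer. Since the old words have one type, the same prefix and suffix serve for all of them, and the new words again have one type.

The two paddings have equal length. Hence the old word, or its reverse complement, occupies positions $p+1,\ldots,p+L$ in every new word and in every new reverse complement. No value of $H_s$ decreases. Shifts with $|s|\ge L$ impose no condition, because $L\ge k$. \qed
\end{proof}

\subsection{Putting It All Together for $\mathrm{DWD}_{1,\ldots,9}$}

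\algbox{\textbf{Algorithm} $\mathrm{AllDWD}_J(n,k,\gamma,d)$, for $J\in\{1,2,3\}$
\begin{enumerate}
\item Let $M=\max\{M_0,\,10^4,\,\lfloor\frac14\log\log(n+k)\rfloor\}$.
\item For each design of size at most $M$, list as candidates $\mathrm{Concatenate}_N$ for all $N\le M$ with $\theta N>4$. If $k\le\lceil\log n\rceil^2$, also list $\mathrm{Product}_J$.
\item Compute the padded length of each candidate without running it.
\item Run a candidate of least padded length, pad by Lemma~\ref{L:pad}, and output the result.
\end{enumerate}}

\begin{theorem}\label{T:main}
On every input, the deterministic algorithm $\mathrm{AllDWD}_J$ outputs $n$ distinct words that satisfy $C_1,\ldots,C_8$ and, for every table $\Gamma$, $C_9(0)$. It runs in time $O(n\ell+n^{2/J}\log^{O(1)}n)$, which is $O(n\ell)$ for $J=3$. The length $\ell$ obeys the following bounds.
\begin{enumerate}
\item $\ell\le3\log n+3Jk+O(1)$, with an absolute constant.
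\item For fixed $\gamma,d$, if $k/\log n\to\infty$, then $\ell\le(1+o(1))k/\delta$.
\item For fixed $\gamma,d$, if $n+k\to\infty$, then $\ell\le(1+o(1))\Lambda(n,Jk)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constraints hold by Theorems~\ref{T:product} and~\ref{T:concat} and Lemma~\ref{L:pad}.

\emph{Time.} Since $4^M=O(\sqrt{\log(n+k)})$, there are $2^{O(4^M)}=(n+k)^{o(1)}$ triples and values of $N$ to examine. Each triple can be checked in $2^{O(M)}$ time. The run condition needs only concatenations of two tiles, together with the exclusion of constant tiles when $d<\infty$. The condition $\rho(\T,z)\le z^{\theta m}$ becomes a comparison of rationals after raising it to the denominator of $\theta$. The primes $q$ are found by trial division in time $n^{1/2}\log^{O(1)}(n+k)$.

Every design considered has $\theta,u\ge1/M$, and $\mathrm{Product}_J$ is listed only when $k\le\lceil\log n\rceil^2$. So every candidate has $b\le\log^{O(1)}(n+k)$, and $b$ can be found by scanning. Steps 1--3 therefore take time $O(n+k)$.

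By Theorem~\ref{T:blocks}, the call to Blocks takes time $n^{2/J}\log^{O(1)}n$ in $\mathrm{Product}_J$. In $\mathrm{Concatenate}_N$ it takes time $n^{2/3}\log^{O(1)}(n+k)=O(n+k)$. Writing the words takes time $O(n\ell)$, and $\ell\ge k$.

\emph{Bound 1.} Use the design of Lemma~\ref{L:design}(1), which is always examined. If $k\le\lceil\log n\rceil^2$, then $\mathrm{Product}_J$ gives
\[
\ell\le\frac{1.002}{0.335}(\log n+Jk)+O(\log(k+\log n)).
\]
Otherwise $\log n\le\sqrt k$, and $\mathrm{Concatenate}_N$ with $N=10^4$ gives
\[
\ell\le\frac{1.002}{0.3346}\,k+O(\sqrt k).
\]
Both leading coefficients are below 3, so the bound follows.

\emph{Bound 2.} Fix $\varepsilon>0$. By Lemma~\ref{L:R} and Lemma~\ref{L:design}(2), with $z_0$ near 1, there are a design and an integer $N$ with $\theta N>4$ and
\[
\frac{1+\eta}{\theta-4/N}\le\frac{1+\varepsilon}\delta.
\]
This candidate is listed once $k$ is large. It gives $\ell\le(1+\varepsilon)k/\delta+O(\log n)$.

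\emph{Bound 3.} Along inputs with $k>\lceil\log n\rceil^2$ and $n+k\to\infty$, we have $k/\log n\to\infty$. For these, Bound 2 and $\Lambda(n,Jk)\ge k/\delta$ suffice.

For the other inputs, fix $\varepsilon>0$ and assign to each $z\in(0,1)$ the pair
\[
\bigl(\lceil\log_{1+\varepsilon}(2/R(z))\rceil,\ \lceil\log_{1+\varepsilon}(u/R(z))\rceil\bigr).
\]
Both entries are nonnegative integers, because $R(z)\le h\le2$ and $R(z)\le u$. A set of such pairs has finitely many coordinatewise minimal elements, and each pair lies above one of them. Choose a value $z_0$ for each minimal pair, and call this finite set $Z$. Then, for all $n$ and $k$,
\[
\min_{z_0\in Z}\frac{\log n+Jk\log(1/z_0)}{R(z_0)}\le(1+\varepsilon)\Lambda(n,Jk).
\]
Apply Lemma~\ref{L:design}(2) to each $z_0\in Z$. All the resulting designs are examined once $n+k$ is large. Theorem~\ref{T:product} and Lemma~\ref{L:pad} give
\[
\ell\le(1+\varepsilon)^3\Lambda(n,Jk)+O(\log(k+\log n)).
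\]
The last term is $o(\Lambda(n,Jk))$, since Lemma~\ref{L:R} gives $\Lambda(n,Jk)\ge k+\frac12\log n$. \qed
\end{proof}

\begin{corollary}\label{C:opt}
Fix $\gamma$ and $d$, and let $n\to\infty$. The linear-time algorithm $\mathrm{AllDWD}_3$ is within a factor $1+o(1)$ of the optimum of $\mathrm{DWD}_{1,\ldots,9}$ in each of the following cases.
\begin{enumerate}
\item $k=o(\log n)$. The optimum is $(1+o(1))(\log n)/h$.
\item $\log n=o(k)$ and $k=\max\{k_1,k_4\}$, as when all six distance parameters are equal. The optimum is $(1+o(1))k/\delta$.
\end{enumerate}
In both cases $\ell=(1+o(1))\ell^*$.
\end{corollary}

\begin{proof}
In case 1, every fixed $z$ gives $\Lambda(n,3k)\le(1+o(1))(\log n)/R(z)$, and $R(z)\to h$ as $z\to0$. Compare Bound 3 with Theorem~\ref{T:lower}(1). In case 2, every solution satisfies $C_1(k)$. Compare Bound 2 with Theorem~\ref{T:lower}(2). \qed
\end{proof}

\begin{corollary}\label{C:half}
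Let $\gamma=1/2$ and fix any $d\ge2$. Then $\mathrm{AllDWD}_J$ has
\[
\ell\le0.75\log n+1.94Jk+O(1).
\]
For $J=1$, all sufficiently large $n$, and all $k$, we have $\ell\le\frac32\ell^*$.
\end{corollary}

\begin{proof}
The number $a_m$ of words of length $m$ with runs of length at most 2 satisfies $a_m=3a_{m-1}+3a_{m-2}$ for $m\ge3$. It therefore grows like $((3+\sqrt{21})/2)^m$.

Let $\B$ be the largest type class of these words. Choose a permutation $\pi$ of the alphabet that exchanges $\{\mathrm{A,T}\}$ with $\{\mathrm{G,C}\}$ and does not send the first letter of these words to their last letter. Then $X\pi(Y)\in\Adm_{2m}$ for all $X,Y\in\B$. Hence $h\ge\log((3+\sqrt{21})/2)>1.922$.

Lemma~\ref{L:R} now gives $R(1/6)>1.337$, so $\Lambda(n,k)\le0.748\log n+1.934k$. Apply Bound 3 and Theorem~\ref{T:lower}(3), noting that $0.748<\frac32\cdot\frac12$ and $1.934<\frac32\cdot\frac43$. \qed
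\end{proof}

\begin{remark}
For $J=1$, Bound 3 improves asymptotically on the whole tradeoff tabulated in~\cite{KLSZ}, for every $\gamma$ and $d$. Given $c>2$, take $z^2=2^{1-2/c}-1\ge(c-2)(\ln2)/c$. Since $\delta\ge1/2$, Lemma~\ref{L:R} gives $R(z)\ge1/c$, and so
\[
\Lambda(n,k)\le c\log n+\frac c2\log\Bigl(\frac c{(c-2)\ln2}\Bigr)\,k.
\]
The length that~\cite{KLSZ} gives for $C_1$ and $C_4$ alone exceeds this by $\frac c2(2.5-1/\ln2)k$.
\end{remark}

\begin{remark}
The search over designs serves only to optimize the leading constants, and it makes the hidden constants very large. For length $O(k+\log n)$ in time $O(n\ell)$, one design is enough. If $\gamma\le1/2$, take $\T=\{\mathrm{AATAT},\mathrm{ATAAT}\}$, $z=1/2$, and $\theta=1/8$. Run $\mathrm{Concatenate}_{64}$ and pad, with $\eta\le1$. If $\gamma>1/2$, replace A and T by G and C.
\end{remark}

\section{Future Work}\label{S:future}

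The strongest result one could ask for is length $1+o(1)$ times the optimum for every $k$. We have not obtained it for $k=\Theta(\log n)$, where the question meets a classical open problem. For $\gamma=1/2$ and $d=\infty$ we have $h=2$. Taking $z=x/(3(1-x))$ in Lemma~\ref{L:R} then recovers the quaternary GV rate at relative distance $x<3/4$. A constant-factor improvement on $\Lambda(n,k)$ in this range would therefore give quaternary codes exponentially larger than the GV bound. To our knowledge, only polynomial improvements are known; see~\cite{YZ}.

A second question concerns time. For $k=\Theta(\log n)$ we reach $\Lambda(n,k)$ in nearly quadratic time, $\Lambda(n,2k)$ in time $n\log^{O(1)}n$, and $\Lambda(n,3k)$ in time $O(n\ell)$. We do not know whether $\Lambda(n,k)$ can be reached in linear time.

Finally, for large $k$ our sharp result assumes that $n\to\infty$ and that $k_1$ or $k_4$ is the largest distance parameter. For bounded $n$, Theorem~\ref{T:lower}(2) leaves a gap of a factor $n/(n-1)$. When the reverse complement parameters dominate, Theorem~\ref{T:main} is optimal up to a constant factor, and the best constant remains to be found.

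\end{document}
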